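\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of the spectrality criterion for\\ product-form self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_{\rho,D}$ be the self-similar measure with contraction ratio $0<\rho<1$ and digit set
\[
D=\{0,1,\dots,N-1\}\oplus m\{0,1,\dots,L-1\},\qquad N,L\ge2 .
\]
Liu, Wang and Zheng determined when $L^2(\mu_{\rho,D})$ has an orthonormal basis of exponentials. We give a short proof of their theorem, quoting only the Jorgensen--Pedersen criterion. A comparison of variances shows that if a sum of bounded independent random variables has a spectral distribution, then the sum determines the summands. This leads to one divisibility rule for any two arithmetic progressions in a spectral convolution. The rule gives the rationality of $\rho$ and all three divisibility conditions of the theorem.
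\end{abstract}

\section{Introduction}

A compactly supported Borel probability measure $\mu$ on $\R^n$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis $\{e^{2\pi i\langle\lambda,x\rangle}:\lambda\in\Lambda\}$, and $\Lambda$ is then a \emph{spectrum} of $\mu$. A set of positive measure is \emph{spectral} if its normalized Lebesgue measure is. Fuglede \cite{F} conjectured that the spectral sets are exactly the translation tiles. This is false in dimensions three and higher \cite{T,KM}, but true for convex bodies \cite{LM}.

Jorgensen and Pedersen \cite{JP} discovered that a Cantor measure can be spectral, which raised the problem of deciding which self-similar measures are. We revisit a family for which this problem was recently solved.

\subsection{Self-similar measures with product-form digit sets}

For $0<\rho<1$ and a finite set $D\subset\R$, put $\phi_a(x)=\rho(x+a)$ for $a\in D$. The \emph{self-similar measure} $\mu_{\rho,D}$ and the \emph{self-similar set} $T(\rho,D)$ are the probability measure and the nonempty compact set determined by
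\begin{equation}\label{eq:ifs}
\mu=\frac1{\#D}\sum_{a\in D}\mu\circ\phi_a^{-1},\qquad T=\bigcup_{a\in D}\phi_a(T).
\end{equation}
Write $D_n=\{0,1,\dots,n-1\}$. Dai \cite{Dai} for $N=2$, and Dai, He and Lau \cite{DHL} for all $N\ge2$, showed that $\mu_{\rho,D_N}$ is spectral exactly when $\rho^{-1}\in N\Z$. A general sufficient condition, the existence of a Hadamard triple, is due to \L aba and Wang \cite{LaW} on the line and to Dutkay, Haussermann and Lai \cite{DuHL} in $\R^n$. It is not necessary, as $\rho=1/4$ and $D=D_2\oplus8D_2$ show \cite{DJ}. This example belongs to the family of \emph{product-form} digit sets
\begin{equation}\label{eq:D}
D=D_N\oplus mD_L,\qquad N,L,m\in\Z,\quad N,L\ge2,\quad m\ge N.
\end{equation}
Special cases were settled by Liu, Peng and Wu \cite{LPW} and by An and Wang \cite{AW}. Liu, Wang and Zheng then obtained the complete answer, and our purpose is to give a simpler proof of it.

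\begin{theorem}[\cite{LWZ}]\label{thm:main}
Let $0<\rho<1$ and let $D$ be as in \eqref{eq:D}. Then $\mu_{\rho,D}$ is spectral if and only if $p=\rho^{-1}$ is an integer and
\begin{equation}\label{eq:cond}
N\mid p,\qquad L\mid p,\qquad N\mid\frac{m}{\gcd(m,p^d)},
\end{equation}
where
\begin{equation}\label{eq:d}
d=\max\left\{i\ge0:\gcd\left(\frac{mL}{\gcd(mL,p^i)},L\right)\ne1\right\}.
\end{equation}
\end{theorem}

\noindent{\bf Strategy of the proof and remarks.}
\begin{enumerate}[\rm(1)]
\item
Let $\delta_A$ be the uniform probability measure on a finite set $A$. Our main tool is Proposition~\ref{prop:two}: \emph{if $\delta_{aD_n}*\delta_{bD_l}*\nu$ is spectral for some probability measure $\nu$, then $b/a$ is rational, and either $n$ divides its reduced numerator or $l$ divides its reduced denominator.} Each condition in \eqref{eq:cond} is this rule for one pair of factors of $\mu_{\rho,D}$. The rule rests on the variance argument of Lemma~\ref{lem:sum}. To our knowledge, these two statements are new.

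\item
The necessity proof in \cite{LWZ} takes the integrality of $\rho^{-1}$ from \cite{AW} and derives the first two conditions from a criterion in \cite{DHL}. For the third, it factors $L$ into primes, analyses three zero sets by cases, and constructs a function orthogonal to the spectrum from Radon--Nikodym derivatives. That construction was motivated by \cite{AHL}, and Liu and Zhou \cite{LZ} have since made it into a general non-spectrality criterion. We keep one idea from \cite[Proposition~3.2]{LWZ}, which is to subtract two frequencies attached to different factors. Since our $\nu$ is arbitrary, we need neither prime factorizations nor a comparison with the zeros of the remaining factors.

\item
The rule also excludes all irrational $\rho$ at once. To pass from a rational $\rho^{-1}$ to an integer, we use the method of \cite{Dai,DHL}, which combines Bessel's inequality with a logarithmic Fourier decay going back to Kershner \cite{K}. Proposition~\ref{prop:int} is a short version of it that avoids the classification of maximal orthogonal sets. Its conclusion is contained in \cite{AW}, and in Lu's theorem for all integer digit sets \cite{Lu}. A reader who accepts \cite{AW}, as \cite{LWZ} does, may skip it.

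\item
For the sufficiency we use the same splitting of the measure as \cite{LWZ}. One greatest common divisor replaces the bookkeeping of prime exponents. A special case of the theorem of \cite{LaW}, proved below by the transfer operator method of \cite{JP,LaW}, replaces the results on integral periodic zero sets from \cite{DuHL,LMW}.
\end{enumerate}

\subsection{Self-similar tiles with product-form digit sets}

When $\rho^{-1}=\#D$, Theorem~\ref{thm:main} yields the following case of Fuglede's conjecture.

\begin{theorem}[\cite{LWZ}]\label{thm:tile}
Let $D$ be as in \eqref{eq:D} and let $\rho^{-1}=NL$. Then $T(\rho,D)$ is spectral if and only if it tiles $\R$ by translations.
\end{theorem}

Section~\ref{sec:pre} contains notation and the variance lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:tile} records the deduction of Theorem~\ref{thm:tile}.

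\section{Preliminaries}\label{sec:pre}

Write $e(t)=e^{2\pi it}$, $\widehat\mu(x)=\int e(xt)\,d\mu(t)$ and $M_n=\widehat{\delta_{D_n}}$. The function $M_n$ has period $1$, and its zero set is $\frac1n\Z\setminus\Z$. Parseval's identity on $\Z/n\Z$ gives
\begin{equation}\label{eq:fejer}
\sum_{j=0}^{n-1}\Big|M_n\Big(x+\frac{aj}n\Big)\Big|^2=1\qquad\text{if }\gcd(a,n)=1.
\end{equation}
For $D$ as in \eqref{eq:D}, iterating \eqref{eq:ifs} gives
\begin{equation}\label{eq:conv}
\mu_{\rho,D}=\mathop{\ast}_{k\ge1}\big(\delta_{\rho^kD_N}*\delta_{m\rho^kD_L}\big),\qquad
\widehat\mu_{\rho,D}(x)=\prod_{k\ge1}M_N(\rho^kx)M_L(m\rho^kx).
\end{equation}
The product converges absolutely, so it vanishes only where one of its factors does.

A set $\Lambda$ is \emph{orthogonal} for $\mu$ if $\widehat\mu(\lambda-\lambda')=0$ for all distinct $\lambda,\lambda'\in\Lambda$. Translating or dilating a measure preserves spectrality. Translates of a spectrum are spectra, so we always take spectra containing $0$.

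\begin{theorem}[\cite{JP}]\label{thm:JP}
Let $\mu$ be a compactly supported probability measure on $\R$, let $\Lambda\subset\R$ be countable, and put $Q(x)=\sum_{\lambda\in\Lambda}|\widehat\mu(x+\lambda)|^2$. If $\Lambda$ is orthogonal for $\mu$, then $Q\le1$ and $Q$ is real analytic. The set $\Lambda$ is a spectrum of $\mu$ if and only if $Q\equiv1$.
\end{theorem}

The next lemma says that a spectral convolution has no overlaps.

\begin{lemma}\label{lem:sum}
Let $X$ and $Y$ be independent bounded real random variables. If the distribution of $S=X+Y$ is spectral, then $X$ and $Y$ are almost surely equal to Borel functions of $S$.
\end{lemma}

\begin{proof}
We may assume $\E X=\E Y=0$. Let $\Lambda\ni0$ be a spectrum. Then $\{e(\lambda S):\lambda\in\Lambda\}$ is an orthonormal basis of the space of square integrable functions of $S$. Let $P$ be the orthogonal projection onto this space. By independence,
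\[
\langle X,e(\lambda S)\rangle\,\langle Y,e(\lambda S)\rangle
=\E[Xe(-\lambda X)]\;\E[Ye(-\lambda Y)]\;\E[e(-\lambda S)].
\]
On the right, the first factor vanishes for $\lambda=0$ and the last for $\lambda\in\Lambda\setminus\{0\}$. Thus no basis vector occurs in both $PX$ and $PY$, and $PX\perp PY$. Since $PX+PY=S$ and $X\perp Y$,
\[
\|PX\|^2+\|PY\|^2=\|S\|^2=\|X\|^2+\|Y\|^2 .
\]
Hence $PX=X$ and $PY=Y$.
\end{proof}

\section{Spectrality of self-similar measures}\label{sec:main}

We first restate \eqref{eq:d}. Let $p$ be a positive multiple of $L$, and write $m/p^i=u_i/v_i$ in lowest terms. The integer $mL/\gcd(mL,p^i)$ is the reduced numerator of $Lu_i/v_i$, namely $u_iL/\gcd(L,v_i)$. It is coprime to $L$ exactly when $L\mid v_i$. So $d$ is the last index with $L\nmid v_d$. This index exists, because $v_0=1$ and $v_{i+1}=pv_i$ for large $i$. Writing $u=u_d$ and $v=v_d$, we have
\begin{equation}\label{eq:uv}
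\frac m{p^d}=\frac uv,\qquad \gcd(u,v)=1,\qquad L\nmid v,\qquad L\mid v_{d+1}=\frac{vp}{\gcd(u,p)} .
\end{equation}
The third condition in \eqref{eq:cond} now reads $N\mid u$.

\subsection{The necessity}

\begin{proposition}\label{prop:two}
Let $n,l\ge2$ be integers, let $a,b>0$, and let $\nu$ be a compactly supported probability measure on $\R$. If $\delta_{aD_n}*\delta_{bD_l}*\nu$ is spectral, then $b/a=r/s$ for coprime integers $r,s$ with $n\mid r$ or $l\mid s$.
\end{proposition}

\begin{proof}
Take independent $X,Y,W$ with distributions $\delta_{D_n},\delta_{D_l},\nu$, and put $S=aX+bY+W$. Let $\Lambda\ni0$ be a spectrum of the distribution of $S$, so that
\begin{equation}\label{eq:orth}
M_n(az)\,M_l(bz)\,\widehat\nu(z)=0\qquad\text{for }z\in(\Lambda-\Lambda)\setminus\{0\}.
\end{equation}
By Lemma~\ref{lem:sum}, $X$ is a function of $S$. Hence we have the $L^2$ expansion
\begin{equation}\label{eq:exp}
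e(X/n)=\sum_{\lambda\in\Lambda}c_\lambda\,e(\lambda S),\qquad
\overline{c_\lambda}=M_n\big(a\lambda-\tfrac1n\big)\,M_l(b\lambda)\,\widehat\nu(\lambda).
\end{equation}
Let $\Lambda_X=\{\lambda\in\Lambda:c_\lambda\ne0\}$, and note that $0\notin\Lambda_X$. For $\lambda\in\Lambda_X$, equation \eqref{eq:orth} forces $M_n(a\lambda)=0$, so $a\lambda\in\frac1n\Z$. Since $M_n(a\lambda-\frac1n)\ne0$, we obtain
\begin{equation}\label{eq:LX}
a\lambda\in\tfrac1n+\Z\quad\text{and}\quad M_l(b\lambda)\ne0\qquad(\lambda\in\Lambda_X).
\end{equation}
In particular $e(\lambda aX)=e(X/n)$ for these $\lambda$. Cancel this common factor in \eqref{eq:exp} and average over $Y$. Both operations are continuous on $L^2$, and they give
\[
1=\sum_{\lambda\in\Lambda_X}c_\lambda M_l(b\lambda)\,e(\lambda W).
\]
Symmetrically, $1$ lies in the closed span of $\{e(\lambda'W):\lambda'\in\Lambda_Y\}$ for a set $\Lambda_Y\subset\Lambda$ with
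\begin{equation}\label{eq:LY}
b\lambda'\in\tfrac1l+\Z\quad\text{and}\quad M_n(a\lambda')\ne0\qquad(\lambda'\in\Lambda_Y).
\end{equation}

Two subspaces that both contain $1$ are not orthogonal. So there are $\lambda\in\Lambda_X$ and $\lambda'\in\Lambda_Y$ with $\widehat\nu(\lambda-\lambda')\ne0$. They are distinct, since $M_n(a\lambda)=0\ne M_n(a\lambda')$. By \eqref{eq:orth},
\[
b(\lambda-\lambda')\in\tfrac1l\Z\qquad\text{or}\qquad a(\lambda-\lambda')\in\tfrac1n\Z .
\]
In the first case $b\lambda\in\frac1l\Z$ by \eqref{eq:LY}, and then $b\lambda\in\Z$ by \eqref{eq:LX}. Thus $b/a=(nb\lambda)/(na\lambda)$ has numerator in $n\Z$ and denominator in $1+n\Z$, so $n$ divides its reduced numerator. In the second case, by symmetry, $l$ divides the reduced numerator of $a/b$.
\end{proof}

The following known fact is proved by the method of \cite{Dai,DHL}. For the lattice argument in Step~2, compare \cite[Section~4]{DHL} and \cite[Section~4.2]{Lu}.

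\begin{proposition}\label{prop:int}
Let $D$ be as in \eqref{eq:D}, and let $\rho^{-1}=p/q$ with coprime integers $p>q\ge2$. Then $\mu=\mu_{\rho,D}$ is not spectral.
\end{proposition}

\begin{proof}
\emph{Step 1: for some $\alpha>0$, $|\widehat\mu(x)|^2=O((\log|x|)^{-\alpha})$ as $|x|\to\infty$.}
Put $\beta=p/q$, and let $\theta<1$ be the maximum of $|M_N|$ at distance at least $1/(2p)$ from $\Z$. Let $1\le y<\beta$ and $s\ge1$. Suppose that $|\beta^jy-n_j|<1/(2p)$ with $n_j\in\Z$ for all $s\le j\le s+t$. Then $|qn_{j+1}-pn_j|<1$, so $qn_{j+1}=pn_j$ for $s\le j<s+t$, and $q^t\mid n_s$. Since $1\le n_s\le p^{s+1}$, this forces $t<2ps$. Therefore every range $s\le j<3ps$ contains an index with $|M_N(\beta^jy)|\le\theta$. Taking $s=1,3p,\dots,(3p)^{r-1}$ and using \eqref{eq:conv}, we get $|\widehat\mu(\pm\beta^ky)|\le\theta^r$ whenever $k\ge(3p)^r$. This proves the claim.

\smallskip
Now suppose that $\Lambda\ni0$ is a spectrum. It is infinite, because $\mu$ has infinite support. Put $\mu_k=\delta_{\rho D}*\dots*\delta_{\rho^kD}$.

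\smallskip
\emph{Step 2: for some $\eta>0$, each $\Lambda_k=\{\lambda\in\Lambda:|\lambda|\le\eta p^k/2\}$ is finite and orthogonal for $\mu_k$.}
Say that $z$ \emph{has level $j$} if $M_N(\rho^jz)M_L(m\rho^jz)=0$. This implies $Kz\in(p/q)^j\Z$, where $K=NLm$. Every nonzero element of $\Lambda-\Lambda$ has at least one level. Fix $\lambda_1\in\Lambda\setminus\{0\}$, and choose $h\ge1$ so large that $\lambda_1$ is outside the additive group $G=K^{-1}p^h\Z[1/q]$. Since $G$ contains $0$ and all numbers of level at least $h$,
\[
(\Lambda-\Lambda)\setminus G\subset\eta\Z,\qquad\text{where }\eta=1/(Kq^h).
\]
In particular $\lambda_1\in\eta\Z$. For each $\lambda\in\Lambda$, one of $\lambda$ and $\lambda-\lambda_1$ is outside $G$, so $\Lambda\subset\eta\Z$. As $\gcd(p,q)=1$, an element of $\eta\Z$ of level $j$ is a nonzero multiple of $\eta p^j$. Hence the nonzero differences of $\Lambda_k$ have level at most $k$, as required.

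\smallskip
\emph{Step 3: a tail estimate.}
Fix an irrational $x$ and put $t_k=\sum_{\lambda\in\Lambda\setminus\Lambda_k}|\widehat\mu(x+\lambda)|^2$. Then $t_k\to0$, and $t_k>0$ because $\Lambda$ and the zeros of $\widehat\mu$ are rational. For $j<k$ let
\[
\varepsilon_{j,k}=\sup_{\lambda\in\Lambda\setminus\Lambda_j}|\widehat\mu(\rho^k(x+\lambda))|^2 .
\]
The identity $\widehat\mu(z)=\widehat\mu_k(z)\widehat\mu(\rho^kz)$, Step~2 and Theorem~\ref{thm:JP} give
\[
t_j-t_k\le\varepsilon_{j,k}\sum_{\lambda\in\Lambda_k\setminus\Lambda_j}|\widehat\mu_k(x+\lambda)|^2
\le\varepsilon_{j,k}\Big(1-\sum_{\lambda\in\Lambda_j}|\widehat\mu_k(x+\lambda)|^2\Big)\le\varepsilon_{j,k}\,t_j .
\]
Take $j=n^s$ and $k=(n+1)^s$, with a fixed integer $s>1/\alpha$. For large $n$ and $\lambda\in\Lambda\setminus\Lambda_j$ we have $\rho^k|x+\lambda|\ge\frac\eta4q^j\rho^{k-j}$, and the logarithm of this bound is asymptotic to $n^s\log q$. By Step~1, $\varepsilon_{j,k}=O(n^{-s\alpha})$, which is summable in $n$. Summing the last display over $n\ge n_0$, with $n_0$ large, gives $t_{n_0^s}\le\frac12t_{n_0^s}$. This contradicts $t_{n_0^s}>0$.
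\end{proof}

\begin{theorem}\label{thm:nec}
Let $D$ be as in \eqref{eq:D}. If $\mu_{\rho,D}$ is spectral, then $p=\rho^{-1}$ is an integer satisfying \eqref{eq:cond}.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:two} to three pairs of factors in \eqref{eq:conv}, each time with $\nu$ the convolution of all the other factors.

The pair $\delta_{\rho^2D_N},\ \delta_{\rho D_N}$ shows that $\rho^{-1}=p/q$ in lowest terms, with $N\mid p$ or $N\mid q$. By Proposition~\ref{prop:int}, $q=1$, so $N\mid p$.

The pair $\delta_{m\rho^2D_L},\ \delta_{m\rho D_L}$ likewise gives $L\mid p$.

The pair $\delta_{\rho D_N},\ \delta_{m\rho^{d+1}D_L}$ has $b/a=m/p^d=u/v$, so $N\mid u$ or $L\mid v$. The second alternative is excluded by \eqref{eq:uv}.
\end{proof}

\subsection{The sufficiency}

We need a special case of the theorem of \L aba and Wang \cite{LaW}, and include its proof.

\begin{proposition}\label{prop:LW}
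Let $p\ge4$ be an integer, and let $B\subset\Z$ be finite with $0\in B$ and $\gcd B=1$. Put $H=\widehat{\delta_B}$. Suppose that $C\ni0$ is a set of integers, distinct modulo $p$, such that
\begin{equation}\label{eq:qmf}
\sum_{c\in C}|H(x+c/p)|^2=1\qquad(x\in\R).
\end{equation}
Then $\sigma=\mu_{1/p,B}$ has a spectrum contained in $\Z$.
\end{proposition}

\begin{proof}
We may assume $C\subset[-p/2,p/2]$. Let $\Gamma$ be the set of finite sums $\sum_{k\ge0}p^kc_k$ with $c_k\in C$. Putting $x=-c'/p$ in \eqref{eq:qmf} gives $H((c-c')/p)=0$ for distinct $c,c'\in C$. Since $\widehat\sigma(x)=\prod_{k\ge1}H(p^{-k}x)$, the first digit at which two elements of $\Gamma$ differ shows that $\Gamma$ is orthogonal. So $Q(x)=\sum_{\gamma\in\Gamma}|\widehat\sigma(x+\gamma)|^2$ is real analytic and $Q\le Q(0)=1$. From $\Gamma=C\oplus p\Gamma$ we get
\begin{equation}\label{eq:transfer}
Q(x)=\sum_{c\in C}\Big|H\Big(\frac{x+c}p\Big)\Big|^2\,Q\Big(\frac{x+c}p\Big).
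\end{equation}

Suppose $Q\not\equiv1$. By analyticity, the set $F$ where $Q$ attains its minimum on $I=[-\frac23,\frac23]$ is finite and does not contain $0$. Since $|H|=1$ only on $\Z$, we have $|H|<1$ on $F$. Let $x\in F$. The points $(x+c)/p$ lie in $I$, and their weights in \eqref{eq:transfer} sum to $1$. Those of positive weight therefore lie in $F$, and there are at least two of them because $|H|<1$ on $F$. Iterating, $F$ contains at least $2^n$ points
\[
p^{-n}(x+c_0+pc_1+\dots+p^{n-1}c_{n-1}),
\]
which are distinct because the digits are distinct modulo $p$. This is impossible for large $n$. Hence $Q\equiv1$, and $\Gamma$ is a spectrum.
\end{proof}

\begin{theorem}\label{thm:suf}
Let $D$ be as in \eqref{eq:D}. If $p=\rho^{-1}$ is an integer satisfying \eqref{eq:cond}, then $\mu_{\rho,D}$ is spectral.
\end{theorem}

\begin{proof}
Let $u,v$ be as in \eqref{eq:uv} and put $g=\gcd(u,p)$, so that $N\mid g$. The integer $L$ divides both $v\cdot(p/g)$ and $g\cdot(p/g)$, and $\gcd(v,g)=1$. Hence $L\mid p/g$. It follows that
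\[
p\ge gL\ge4,\qquad \gcd(v,N)=1,\qquad \gcd(u/g,L)=1 .
\]
Put $B=vD_N\oplus uD_L$. The sum is direct, as one sees modulo $N$, and $\gcd B=1$. The numbers $\frac iN+\frac j{gL}$ with $i\in D_N$, $j\in D_L$ are distinct multiples of $1/p$ in $[0,1)$. Since $N\mid u$,
\[
\widehat{\delta_B}\Big(x+\frac iN+\frac j{gL}\Big)
=M_N\Big(vx+\frac{vj}{gL}+\frac{vi}N\Big)\,M_L\Big(ux+\frac{(u/g)j}L\Big).
\]
Sum the squared moduli first over $i$ and then over $j$. By \eqref{eq:fejer} the result is $1$. So Proposition~\ref{prop:LW} applies, and $\sigma=\mu_{1/p,B}$ has a spectrum in $\Z\subset u^{-1}\Z$.

Since $vm=up^d$, dilating \eqref{eq:conv} by $v$ gives
\[
\mu_{\rho,vD}=\sigma*\delta_{uD_L}*\delta_{puD_L}*\dots*\delta_{p^{d-1}uD_L},
\]
where only $\sigma$ is present if $d=0$. We attach the finite factors one at a time. If a measure $\tau$ has a spectrum $\Gamma\subset a^{-1}\Z$, then
\[
\sum_{j\in D_L}\sum_{\gamma\in\Gamma}\Big|\widehat{\tau*\delta_{aD_L}}\Big(x+\frac j{aL}+\gamma\Big)\Big|^2
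=\sum_{j\in D_L}\Big|M_L\Big(ax+\frac jL\Big)\Big|^2=1 .
\]
Thus $\tau*\delta_{aD_L}$ has the spectrum $\Gamma\oplus\frac1{aL}D_L$, which lies in $(pa)^{-1}\Z$ because $L\mid p$. Taking $a=u,pu,\dots,p^{d-1}u$ in turn shows that $\mu_{\rho,vD}$ is spectral, and hence so is $\mu_{\rho,D}$.
\end{proof}

Theorems~\ref{thm:nec} and~\ref{thm:suf} together prove Theorem~\ref{thm:main}.

\section{Spectrality of self-similar tiles}\label{sec:tile}

We use the following theorem from \cite{LagW}: if $D\subset\Z$, $\rho^{-1}=\#D$ and $T(\rho,D)$ has positive measure, then $T(\rho,D)$ tiles $\R$ by translations. The second half of the proof below follows \cite[Proposition~4.2]{LWZ}.

\begin{proof}[Proof of Theorem~\ref{thm:tile}]
Put $p=NL$ and $T=T(\rho,D)$. If $T$ is spectral, then it has positive measure, so it tiles.

Conversely, suppose that $T$ tiles, so that it has positive measure. The $p$ translates in $pT=T+D$ then overlap in null sets, and $\mu=\mu_{\rho,D}$ is the normalized Lebesgue measure on $T$. Take $u,v$ from \eqref{eq:uv}. By \eqref{eq:conv}, $\widehat\mu(p^kv)=\widehat\mu(v)$ for all $k\ge0$, so $\widehat\mu(v)=0$ by the Riemann--Lebesgue lemma. Hence, for some $k\ge1$,
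\[
vp^{-k}\in\tfrac1N\Z\qquad\text{or}\qquad up^{d-k}\in\tfrac1L\Z\setminus\Z .
\]
The first alternative gives $L\mid v$, contrary to \eqref{eq:uv}. The second gives $k>d$ and $p\mid uL$, that is, $N\mid u$. By Theorem~\ref{thm:main}, $T$ is spectral.
\end{proof}

\end{document}
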